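\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hP}{h_{\PP}}
\newcommand{\hh}{\widehat h}
\newcommand{\tors}[1]{{#1}_{\rm tors}}
\DeclareMathOperator{\Gal}{Gal}

\title{Small points above Northcott fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

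\begin{abstract}
Let $G$ be an infinite profinite group with countably many open subgroups.
We construct a Galois extension $L/F$ of subfields of $\Qbar$ with group $G$
such that $F$ has the Northcott property, while on every curve over $L$ the
values of every non-constant function have heights dense in $[0,\infty)$.
So $L$ fails the Bogomolov property for $\Gm$, for all abelian varieties and
for all polarized dynamical systems at once. This answers both parts of a
question of Grizzard, Habegger and Pottmeyer negatively, for every group for
which it was asked. If $G$ has exponent $2$, then every Mordell--Weil group
over $L$ is free modulo finite torsion, and yet it is dense in the normed
vector space that it spans.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All algebraic extensions of $\QQ$ are taken inside one algebraic closure
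$\Qbar$, and $h$ is the absolute logarithmic Weil height. For
$F\subseteq\Qbar$ we write $F^{ab}$ for the maximal abelian extension of $F$
and $F^{(d)}$ for the field generated by its extensions of degree at most $d$.

Let $\cG$ be $\Gm$ or a non-zero abelian variety. Its canonical height $\hh$
is the Weil height in the first case and the N\'eron--Tate height of a
symmetric ample line bundle in the second. Then $\hh$, respectively
$\hh^{1/2}$, is a norm on $\cG(\Qbar)\otimes\QQ$. Following Bombieri and
Zannier \cite{BZ}, a field $F$ has the \emph{Bogomolov property} for $\cG$ if
$\cG(F)/\tors{\cG(F)}$ is discrete in this norm. It has the \emph{Northcott
property} if its subsets of bounded height are finite. The second property is
much the stronger one. It passes to finite extensions \cite{DZ} and implies
the Bogomolov property for every $\cG$.

Over a number field $K$, extensions with a simple Galois group have no small
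points. The field $K^{ab}$ has the Bogomolov property for every $\cG$ by work
of Amoroso and Dvornicich \cite{AD}, Amoroso and Zannier \cite{AZ}, and Baker
and Silverman \cite{BS}. Ferraguti and Pagano \cite{FP} recently treated
canonical heights of rational maps. Bombieri and Zannier \cite{BZ} showed that
$K^{(d)}$ has the Bogomolov property for $\Gm$, and that $K^{(2)}$ even has
the Northcott property. One would like to apply such theorems twice in
succession. But the Bogomolov property of $(K^{(d)})^{ab}$, a case of a
problem of Amoroso, David and Zannier \cite[Problem 1.4]{ADZ}, is unknown. So
is the Northcott property of $\QQ^{(3)}$, which is abelian of exponent $3$
over $\QQ^{(2)}$; see Kala \cite{Kala} for the current state of that problem.

Grizzard, Habegger and Pottmeyer \cite{GHP} observed that the Bogomolov
property makes $\cG(F)$ free modulo torsion. They disproved the converse for
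$\Gm$, for elliptic curves with complex multiplication, and for elliptic
curves over $\QQ$. Motivated by May's permanence theorems for freeness
\cite{May}, they asked the following for $\Gm$ and for elliptic curves
\cite[Question 4.4]{GHP}. Suppose that all finite extensions of $F$ have the
Bogomolov property for $\cG$. Must $F^{(d)}$ have it? Must $F^{ab}$ have it,
provided that no finite extension of $F$ has infinitely many roots of unity?
A positive answer to the second part would settle the case of
$(K^{(d)})^{ab}$.

Our main result says that no permanence theorem of this kind exists, whatever
the Galois group and the canonical height, even under the Northcott
hypothesis. By a \emph{curve} we mean a smooth, projective, geometrically
irreducible curve.

\begin{theorem}\label{thm:main}
Let $K$ be a number field and $G$ an infinite profinite group with countably
many open subgroups. There are fields $K\subseteq F\subseteq L\subseteq\Qbar$
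such that $L/F$ is Galois with group $G$ and
\begin{enumerate}
\item $F$ has the Northcott property,
\item for every curve $Y$ over $L$ and every non-constant $f\in L(Y)$, the
set $\{h(f(P)):P\in Y(L)\}$ is dense in $[0,\infty)$.
\end{enumerate}
\end{theorem}

Both hypotheses on $G$ are necessary, because $\Qbar$ is countable and finite
extensions preserve the Northcott property.

A \emph{polarized dynamical system} consists of a geometrically irreducible
projective variety $V$ of positive dimension, a morphism $\phi\colon V\to V$,
and an ample line bundle $\mathcal L$ with
$\phi^*\mathcal L\cong\mathcal L^{\otimes q}$ for some $q\ge2$. It has a
canonical height $\hh_\phi$, see \cite{CS}.

\begin{theorem}\label{thm:groups}
Let $L/F$ be as in Theorem \ref{thm:main}, and let $\cG$ be $\Gm$ or a
non-zero abelian variety over $L$.
\begin{enumerate}
\item For every polarized dynamical system over $L$ and every non-empty open
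interval $I\subseteq(0,\infty)$, the points $P\in V(L)$ with
$\hh_\phi(P)\in I$ are Zariski dense.
\item The group $\cG(L)/\tors{\cG(L)}$ is non-zero and dense in
$\cG(L)\otimes\QQ$.
\item If $G$ has exponent $2$, then $\tors{\cG(L)}$ is finite and
$\cG(L)/\tors{\cG(L)}$ is free abelian.
\end{enumerate}
\end{theorem}

Thus over a single field all these groups are free modulo torsion, and none
of them is discrete. For $G=(\ZZ/2\ZZ)^{\NN}$ we have
$L\subseteq F^{(2)}\subseteq F^{ab}$, which gives the following.

\begin{corollary}\label{cor:question}
Every number field has an algebraic extension $F$ with the Northcott property
such that $F^{(2)}$ and $F^{ab}$ fail the Bogomolov property for $\Gm$ and for
every non-zero abelian variety over $F$. In particular, both parts of
\cite[Question 4.4]{GHP} have a negative answer for every $\cG$.
\end{corollary}

We do not settle the problem of Amoroso, David and Zannier itself. There the
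base field has bounded local degrees at some prime, and the field $F$ of
Corollary \ref{cor:question} does not. The corollary shows that neither that
problem nor the Northcott property of $\QQ^{(3)}$ can be deduced from the
Northcott or Bogomolov property of the intermediate field and the group of
the top step.

The other question in \cite{GHP} concerns finite extensions. It has a
negative answer for certain elliptic curves by a short separate argument,
see Proposition \ref{prop:finite}.

Here is the idea behind Theorem \ref{thm:main}. Take a Galois extension $M/k$
of number fields with a large group $\Gamma$. Adjoin $\ell$-th roots
$x_1,\dots,x_n$ of the conjugates of a suitable $a\in M$, where $\ell$ is a
large prime and $h(x_i)$ is close to a constant. The group $\Gamma$ permutes
the $x_i$. We show in Section \ref{sec:radicals} that, as $\ell\to\infty$,
the elements of bounded height in $M(x_1,\dots,x_n)$ are values of fixed
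rational functions. Moreover, each variable on which a function depends makes
its own contribution to the height. A non-constant $\Gamma$-invariant function
depends on all $n$ variables. Hence the fixed field of $\Gamma$ has no new
elements of height below a constant times $n$, although its compositum with
$M$ contains $x_1$. In Section \ref{sec:curves} we do this on an arbitrary
curve and iterate. Section \ref{sec:groups} contains the applications.

Several ingredients are borrowed. The use of radicals of large primes to build
Northcott fields is due to Widmer \cite{Widmer}. Fehm \cite{Fehm} built a
pseudo algebraically closed Northcott field by treating one curve after
another. The discriminant bound used in those constructions does not add up
the contributions of the variables. We replace it by a $p$-adic determinant
argument in the style of Bombieri and Pila \cite{BP} and Heath-Brown
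\cite{HB}. The field of elements of finite height in an ultrapower comes from
the theory of globally valued fields \cite{GVF}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some Lemmas on Heights}

We use the basic properties of heights in \cite{BG} freely. For a place $v$ of
a number field $k$, let $|\cdot|_v$ extend the usual absolute value on
$\QQ_v$, and put $\omega_v=[k_v:\QQ_v]/[k:\QQ]$. Let $\epsilon_v$ be $1$ if
$v$ is archimedean and $0$ otherwise. For a non-zero vector $z$ we put
$\|z\|_v=\max_j|z_j|_v$ and $\hP(z)=\sum_v\omega_v\log\|z\|_v$. For a tuple of
polynomials, these symbols refer to the vector of all coefficients. The group
of $\ell$-th roots of unity is $\mu_\ell$.

\subsection{A Determinant}

\begin{lemma}\label{lem:det}
Let $k$ be a number field, $\ell$ a prime, $a\in k^*$ and $x^\ell=a$. Let $S$
be a non-empty set of finite places of $k$ at which $a$ is a uniformizer, and
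put $\kappa=-\ell^{-1}\sum_{v\in S}\omega_v\log|a|_v$. Let $y\in k(x)$, let
$D\ge2$ be an integer, and suppose that
\[
H:=(D-1)\bigl(h(x)+h(y)\bigr)+2\log D<\tfrac12(D^2-1)\kappa .
\]
Then $Q(x,y)=0$ for some non-zero $Q\in k[X,T]$ of partial degrees less than
$D$ whose coefficients have height at most $D^2H$.
\end{lemma}

\begin{proof}
We may assume $y\ne0$. The polynomial $X^\ell-a$ is Eisenstein at each
$v\in S$. For $\zeta\in\mu_\ell$ let $y_\zeta$ be the image of $y$ under the
$k$-embedding $x\mapsto\zeta x$. Consider the matrix with entries
$(\zeta x)^iy_\zeta^j$. Its rows are indexed by $\zeta$, and its $N=D^2$
columns by $0\le i,j<D$. By separability, a set of columns is linearly
dependent exactly when the corresponding monomials $x^iy^j$ are linearly
dependent over $k$. A $t\times t$ minor $\Theta$ on a set $Z$ of rows
satisfies
\begin{equation}\label{eq:minor}
|\Theta|_w\le (t!)^{\epsilon_w}\prod_{\zeta\in Z}
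\bigl(\max\{1,|x|_w\}\max\{1,|y_\zeta|_w\}\bigr)^{D-1}
\end{equation}
at every place $w$ of $k(x,\mu_\ell)$. The weighted sum over $w$ of the
logarithms of the right-hand sides is at most $tH$.

Suppose that some $N\times N$ minor $\Theta$ is non-zero, and let $w$ lie
above $v\in S$. The ring of integers of the field $k_v(x)$ is $\cO_v[x]$. If
$y$ lies in this ring, then each column has the form $(g(\zeta x))_\zeta$ with
$g\in\cO_v[X]$. Otherwise $1/y$ lies in it, and the same holds after dividing
the row $\zeta$ by $y_\zeta^{D-1}$. An alternating polynomial over $\cO_v$ is
divisible by the Vandermonde determinant, and $|\zeta x-\zeta'x|_w\le|x|_w$.
So at $w$ we may multiply the right-hand side of \eqref{eq:minor} by
$|x|_w^{N(N-1)/2}$. The product formula now gives $N(N-1)\kappa/2\le NH$,
against the hypothesis.

So the columns are dependent. A minimal dependent set, say of $t+1$ columns,
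has a unique relation up to scalars. Its coefficients are, up to sign,
$t\times t$ minors on a common set of rows. By \eqref{eq:minor} this vector has
projective height at most $tH$. After scaling one entry to $1$, all entries
lie in $k$ and have height at most $tH$.
\end{proof}

\subsection{Values at Roots of Unity}

\begin{lemma}\label{lem:values}
Let $B=(B_1,\dots,B_s)$ and $U=(U_1,\dots,U_s)$ be tuples in $\Qbar[X]$ with
$\deg B_j\le d$, $\deg U_j<e$ and $\sum_jU_jB_j=1$. Let $H$ be the projective
height of the vector formed by $1$ and all coefficients of $B$ and $U$. Then
for every $\ell\ge1$,
\[
\frac1\ell\sum_{\zeta\in\mu_\ell}\hP(B(\zeta))\ \ge\
\hP(B)-d\log8-\frac d\ell\bigl(2H+\log(se)\bigr).
\]
\end{lemma}

\begin{proof}
We work in a number field containing $\mu_\ell$, all coefficients, and the
roots of the non-zero $B_j$. Fix a place $v$ and put
$\lambda_v(\zeta)=\log\|B\|_v-\log\|B(\zeta)\|_v$. The B\'ezout identity gives
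\begin{equation}\label{eq:crude}
\lambda_v(\zeta)\le\rho_v:=\log^+\|U\|_v+\log^+\|B\|_v+\epsilon_v\log(se).
\end{equation}
We will use this for at most $d$ values of $\zeta$.

Choose $j$ with $\|B_j\|_v=\|B\|_v$, and let $\beta_1,\dots,\beta_{d'}$ be the
roots of $B_j$, so that $d'\le d$. Factoring $B_j$ shows that
\[
\lambda_v(\zeta)\le\epsilon_vd\log2+\sum_{i=1}^{d'}
\log\frac{\max\{1,|\beta_i|_v\}}{|\zeta-\beta_i|_v}.
\]
Let $\zeta_i\in\mu_\ell$ be nearest to $\beta_i$. Then
$|\zeta-\zeta_i|_v\le2^{\epsilon_v}|\zeta-\beta_i|_v$. Also,
$\max\{1,|\beta_i|_v\}$ is at most $1+|\zeta-\beta_i|_v$, and for finite $v$
it is at most $\max\{1,|\zeta-\beta_i|_v\}$. For $\zeta\ne\zeta_i$ we deduce
\[
\frac{\max\{1,|\beta_i|_v\}}{|\zeta-\beta_i|_v}\le
\frac{4^{\epsilon_v}}{|\zeta-\zeta_i|_v},
\]
and the right-hand side is at least $1$. Use this for
$\zeta\notin\{\zeta_1,\dots,\zeta_{d'}\}$ and \eqref{eq:crude} for the
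remaining $\zeta$. As $\prod_{\zeta\ne\zeta_i}|\zeta-\zeta_i|_v=|\ell|_v$, we
obtain
\[
\sum_{\zeta\in\mu_\ell}\lambda_v(\zeta)\le
d\rho_v+\epsilon_v\ell d\log8-d\log|\ell|_v .
\]
Multiply by $\omega_v/\ell$ and sum over $v$. The last term disappears by the
product formula, and $\sum_v\omega_v\rho_v\le2H+\log(se)$.
\end{proof}

\subsection{Enlarging a Galois Group}

\begin{lemma}\label{lem:embed}
Let $M/k$ be a Galois extension of number fields, let
$\pi\colon\Gamma\to\Gal(M/k)$ be a surjection of finite groups, and let $C>0$.
There are a Galois extension of number fields $M'/k'$ with $k\subseteq k'$ and
$M\subseteq M'$, and an identification $\Gal(M'/k')=\Gamma$ under which
restriction to $M$ is $\pi$, such that $h>C$ on $k'\setminus k$.
\end{lemma}

\begin{proof}
Choose an embedding $\iota\colon\Gamma\to S_r$. By Northcott's theorem there
is a finite Galois extension $M^*/k$ containing $M$ and all numbers of height
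at most $C$ and degree at most $r!\,[M:k]$ over $k$. By Hilbert's
irreducibility theorem there is an $S_r$-extension $N/k$ linearly disjoint
from $M^*$. Put $M'=MN$. Let $k'$ be the fixed field of the image of
$(\pi,\iota)\colon\Gamma\to\Gal(M/k)\times S_r$. An element of $k'$ of height
at most $C$ lies in $M'\cap M^*=M$, and $k'\cap M=k$ because $\pi$ is onto.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radicals of Large Degree}\label{sec:radicals}

In this section we fix a Galois extension $M/k$ of number fields with group
$\Gamma=\{\sigma_1,\dots,\sigma_n\}$, where $\sigma_1=1$, and a real number
$\tau>0$.

\subsection{Choice of the Radicands}

\begin{lemma}\label{lem:radicands}
For $m\ge1$ there are primes $\ell_m\to\infty$, elements $a_m\in M^*$, and
primes $\fq_m,\fr_m$ of $M$ above distinct rational primes
$q_m,r_m\ne\ell_m$ that split completely in $M$, with the following
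properties. We choose $x_{m,i}$ with $x_{m,i}^{\ell_m}=\sigma_i(a_m)$ and put
$R_m=M(x_{m,1},\dots,x_{m,n})$.
\begin{enumerate}
\item[(a)] Both $(\log q_m)/\ell_m$ and $(\log r_m)/\ell_m$ tend to
$\tau[M:\QQ]$.
\item[(b)] The order of $a_m$ is $1$ at $\fq_m$, $-1$ at $\fr_m$, and $0$ at
the other primes above $q_mr_m$. Moreover,
$\sum_{v\ne\fq_m,\fr_m}\omega_v\bigl|\log|a_m|_v\bigr|=o(\ell_m)$.
\item[(c)] The element $\sigma_i(a_m)$ is a uniformizer at every place of
$M(x_{m,j}:j\ne i)$ above $\sigma_i\fq_m$. In particular $[R_m:M]=\ell_m^n$.
\item[(d)] If $Q\in M[X_1,\dots,X_n,T]$ is irreducible, and monic of degree at
least $2$ in $T$, then $Q(x_{m,1},\dots,x_{m,n},T)$ has no root in $R_m$ for
all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the polynomials in (d) as $Q_1,Q_2,\dots$. Hilbert's irreducibility
theorem gives $\xi_j\in(M^*)^n$ such that $Q_j(\xi_j,T)$ is irreducible over
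$M$. Its Galois group contains an element that fixes no root. So by
Chebotarev's theorem it has no root modulo the primes in a set of positive
density. Choose such a prime $\fp_j$ with $M_{\fp_j}=\QQ_{p_j}$, at which the
coefficients of $Q_j$ are integral and the coordinates $\xi_{j,i}$ are units.
We take the $p_j$ distinct. Then the primes $\sigma_i^{-1}\fp_j$ are pairwise
distinct.

Fix $m$, and let $\fm$ be the product of the $\sigma_i^{-1}\fp_j$ with
$i\le n$ and $j\le m$. For a prime $\ell$, the conditions
\begin{equation}\label{eq:congruence}
\sigma_i(a)\equiv\xi_{j,i}^{\ell}\pmod{\fp_j}\qquad(i\le n,\ j\le m)
\end{equation}
define an invertible class modulo $\fm$. Represent it by an integer $a_0$ of
$M$ taken from a finite set independent of $\ell$.

Put $t=\exp(\tau\ell[M:\QQ])$. If $\ell$ is large, Chebotarev's theorem gives
distinct rational primes $q,r\in[t,2t]$ that split completely in the ray class
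field of $M$ modulo $\fm$. They exceed $\ell$ and are prime to $a_0$. Primes
$\fq\mid q$ and $\fr\mid r$ of $M$ have generators $b,c\equiv1\pmod\fm$. The
norm of $b/c$ has absolute value in $[1/2,2]$, and the units congruent to $1$
modulo $\fm$ have finite index in the unit group. By Dirichlet's unit theorem
we can therefore choose $b$ so that $\bigl|\log|b/c|_v\bigr|$ is bounded
independently of $\ell$ at the archimedean places.

Now $a=a_0b/c$ satisfies \eqref{eq:congruence} and has the orders required in
(b). The sum in (b) is at most a constant $C_m$ independent of $\ell$. Choose a
large $\ell=\ell_m>\max\{m,mC_m,p_1,\dots,p_m\}$. This gives (a) and (b).

For $j\ne i$ the element $\sigma_j(a_m)$ is a unit at $\sigma_i\fq_m$, and
$q_m\ne\ell_m$. So this prime is unramified in $M(x_{m,j}:j\ne i)$, and (c)
follows.

Finally let $m\ge j$. By \eqref{eq:congruence} and Hensel's lemma,
$\sigma_i(a_m)$ has an $\ell_m$-th root in $M_{\fp_j}$ congruent to
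$\xi_{j,i}$. Since $[R_m:M]=\ell_m^n$, there is an $M$-embedding
$R_m\to M_{\fp_j}$ that sends the $x_{m,i}$ to these roots. A root of
$Q_j(x_{m,1},\dots,x_{m,n},T)$ in $R_m$ would be integral in $M_{\fp_j}$ and
would reduce to a root of $Q_j(\xi_j,T)$. This proves (d).
\end{proof}

\subsection{Elements of Bounded Height}

Fix a non-principal ultrafilter on $\NN$. Limits, ultraproducts and the words
``almost all $m$'' refer to it. For an element $y=(y_m)$ of the ultrapower of
$\Qbar$ put $h(y)=\lim h(y_m)\in[0,\infty]$, and define $\hP$ of a non-zero
vector in the same way. The elements of finite height form a field $\Omega$
containing $\Qbar$. It is algebraically closed, since the heights of the roots
of a polynomial are bounded in terms of its degree and height.

Let $x_i=(x_{m,i})_m$ and $x=(x_1,\dots,x_n)$. Parts (a) and (b) of Lemma
\ref{lem:radicands} give $h(x_i)=\tau$. Let $\mathbf R$ be the ultraproduct of
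the fields $R_m$.

\begin{proposition}\label{prop:bounded}
The elements $x_1,\dots,x_n$ are algebraically independent over $M$, and
$\Omega\cap\mathbf R=M(x)$.
\end{proposition}

\begin{proof}
Let $\mathbf R_j$ be the ultraproduct of the fields
$M(x_{m,1},\dots,x_{m,j})$, and put $\Omega_j=\Omega\cap\mathbf R_j$. By (c)
and because $\ell_m\to\infty$, the element $x_j$ is transcendental over
$\mathbf R_{j-1}$. This gives the first claim. Northcott's theorem gives
$\Omega_0=M$.

Let $j\ge1$ and $y\in\Omega_j$. We apply Lemma \ref{lem:det} to $x_{m,j}$ and
$y_m$ over $M(x_{m,1},\dots,x_{m,j-1})$, with $S$ the set of places above
$\sigma_j\fq_m$. Here $\kappa=(\log q_m)/(\ell_m[M:\QQ])$ tends to $\tau$. So a
single large $D$ satisfies the hypothesis for almost all $m$. We obtain a
non-zero $Q\in\Omega_{j-1}[X,T]$ with $Q(x_j,y)=0$. As $x_j$ is transcendental
over $\Omega_{j-1}$, the element $y$ is algebraic over $\Omega_{j-1}(x_j)$. By
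induction, $\Omega_n$ is algebraic over $M(x)$.

If $\Omega_n\ne M(x)$, then some $y\in\Omega_n\setminus M(x)$ is integral over
$M[x]$. Its minimal polynomial contradicts (d).
\end{proof}

\subsection{Adding up the Variables}

\begin{proposition}\label{prop:additive}
Let $A=(A_0,\dots,A_s)$ be a tuple in $M[X_1,\dots,X_n]$ with greatest common
divisor $1$, and put $d_i=\max_t\deg_{X_i}A_t$. Then
\[
\hP(A(x))\ge(\tau-\log8)(d_1+\dots+d_n).
\]
\end{proposition}

\begin{proof}
For $0\le j\le n$ write
\[
A_t=\sum_\nu A^{(j)}_{t,\nu}(X_1,\dots,X_j)\,
X_{j+1}^{\nu_{j+1}}\cdots X_n^{\nu_n}.
\]
Let $z^{(j)}$ be the vector of all the summands, for all $t$, evaluated at
$x$. Thus $z^{(n)}=A(x)$. We claim that
\begin{equation}\label{eq:step}
\hP(z^{(j)})\ge\hP(z^{(j-1)})-d_j\log8\qquad(1\le j\le n).
\end{equation}
Consider the tuple $B$ of the polynomials
\[
A^{(j)}_{t,\nu}(x_1,\dots,x_{j-1},x_jX)\,
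x_{j+1}^{\nu_{j+1}}\cdots x_n^{\nu_n}\ \in\ \Omega[X].
\]
They have degree at most $d_j$. We have $B(1)=z^{(j)}$, and up to zero entries
the coefficient vector of $B$ is $z^{(j-1)}$. A common factor of the
$A^{(j)}_{t,\nu}$ would divide every $A_t$. So by Gauss's lemma they are
coprime in $M(X_1,\dots,X_{j-1})[X_j]$, and the entries of $B$ satisfy a
B\'ezout identity in $\Omega[X]$.

Represent $B$ by tuples $B_m$, and apply Lemma \ref{lem:values} to $B_m$ with
$\ell=\ell_m$. The quantity $H$ is bounded for almost all $m$, so the error
term tends to $0$. By (c), the vectors $B_m(\zeta)$ with
$\zeta\in\mu_{\ell_m}$ are all conjugate to $B_m(1)$. This proves
\eqref{eq:step}.

The non-zero entries of $z^{(0)}$ are monomials $c_{t,\nu}x^\nu$ with
$c_{t,\nu}\in M^*$. Hence $\hP(z^{(0)})$ is the limit of
\[
\sum_v\omega_v\max_{t,\nu}\Bigl(\log|c_{t,\nu}|_v+
\frac1{\ell_m}\sum_{i=1}^n\nu_i\log|\sigma_i(a_m)|_v\Bigr),
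\]
where $v$ runs over the places of $M$. For large $m$ the $c_{t,\nu}$ are units
above $q_mr_m$. By (b), the places not above $q_mr_m$ contribute
$\hP(A)+o(1)$, and $\hP(A)\ge0$. The place $\sigma_i\fq_m$ contributes $0$,
because some monomial has $\nu_i=0$. The place $\sigma_i\fr_m$ contributes
$d_i(\log r_m)/(\ell_m[M:\QQ])$, which tends to $d_i\tau$. The other places
above $q_mr_m$ contribute $0$. So $\hP(z^{(0)})\ge\tau\sum_id_i$, and
\eqref{eq:step} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Points on Curves}\label{sec:curves}

\subsection{Passing to the Invariants}

\begin{proposition}\label{prop:key}
Let $M/k$ be a Galois extension of number fields of degree $n$. Let $Y$ be a
curve over $M$ and let $f\in M(Y)$ have degree $\delta\ge1$. Let $\tau>\log8$
and $\varepsilon>0$. There are a finite extension $k'/k$, linearly disjoint
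from $M$, and a point $P\in Y(k'M)$ such that $|h(f(P))-\tau|<\varepsilon$ and
\begin{equation}\label{eq:key}
h(y)\ge\frac{n(\tau-\log8)}{\delta}-1\qquad\text{for all }y\in k'\setminus k.
\end{equation}
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:radicals}.

\emph{Step 1: the fields.} Write $M(Y)=M(f,u)$ with $u$ integral over $M[f]$.
The minimal polynomial $\Phi\in M[X,U]$ of $u$ is absolutely irreducible, and
monic of degree $\delta$ in $U$. Put $\Phi_i=\sigma_i(\Phi)$. Choose $u_{m,i}$
with $\Phi_i(x_{m,i},u_{m,i})=0$ and set $N_m=R_m(u_{m,1},\dots,u_{m,n})$. Let
$\mathbf N$ be the ultraproduct of the $N_m$. The elements $u_i=(u_{m,i})_m$
lie in $\Omega$. As the $x_i$ are algebraically independent,
\[
W=M(x_1,u_1,\dots,x_n,u_n)
\]
is the function field of the product of the conjugates $Y^{\sigma_i}$. It has
degree $\Delta=\delta^n$ over $M(x)$, with a basis formed by the monomials
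$u^\nu$ with $0\le\nu_i<\delta$.

Since $\Omega$ is algebraically closed, Proposition \ref{prop:bounded} shows
that $M(x)$ is algebraically closed in $\mathbf R$. In characteristic zero
this makes $\mathbf R$ and $W$ linearly disjoint over $M(x)$. So the $u^\nu$
are also a basis of $\mathbf N/\mathbf R$, and $[N_m:R_m]=\Delta$ for almost
all $m$. If $y\in\Omega\cap\mathbf N$, then each trace
$\operatorname{Tr}_{\mathbf N/\mathbf R}(yu^\nu)$ has finite height, because
its components are sums of $\Delta$ conjugate numbers of bounded height. These
traces therefore lie in $M(x)$. The trace form is non-degenerate, so
\begin{equation}\label{eq:W}
\Omega\cap\mathbf N=W .
\end{equation}

\emph{Step 2: descent.} Comparing dimensions, we find for almost all $m$ that
\[
N_m\cong M[X_1,U_1,\dots,X_n,U_n]\big/
\bigl(X_i^{\ell_m}-\sigma_i(a_m),\ \Phi_i(X_i,U_i):1\le i\le n\bigr).
\]
The action of $\Gamma$ on $M$ extends to this algebra: let $\sigma$ send
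$(X_i,U_i)$ to $(X_j,U_j)$, where $\sigma_j=\sigma\sigma_i$. Let $k_m$ be the
fixed field. Then $k_m\cap M=k$ and $k_mM=N_m$. For almost all $m$, the pair
$(x_{m,1},u_{m,1})$ is a smooth point of $\Phi=0$. It defines $P_m\in Y(N_m)$
with $f(P_m)=x_{m,1}$, and $h(x_{m,1})\to\tau$. It remains to prove
\eqref{eq:key} for $k'=k_m$ and almost all $m$.

If this fails, then for almost all $m$ there is $y_m\in k_m\setminus k$
violating \eqref{eq:key}. By \eqref{eq:W}, the element $y=(y_m)$ lies in $W$.
It is fixed by $\Gamma$, does not lie in $k$, and satisfies
\begin{equation}\label{eq:assume}
h(y)\le n(\tau-\log8)/\delta-1 .
\end{equation}
Put $W_i=M(x_j,u_j:j\ne i)$. The group $\Gamma$ permutes these fields
transitively. So if $y$ lay in one of them, it would lie in all. It would then
be killed by every $\partial/\partial x_i$, hence lie in $M$, and hence in $k$.
Thus $y\notin W_i$ for every $i$.

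\emph{Step 3: the characteristic polynomial.} Let $\chi\in M(x)[T]$ be the
characteristic polynomial of $y$ for $W/M(x)$. It is proportional to
$\sum_{t=0}^\Delta A_t(x)T^t$, where the $A_t\in M[X_1,\dots,X_n]$ have
greatest common divisor $1$. We claim that
\begin{equation}\label{eq:degree}
d_i=\max_t\deg_{X_i}A_t\ge\Delta/\delta\qquad(1\le i\le n).
\end{equation}
The field $W_i$ is algebraically closed in $W$, because $Y$ is geometrically
irreducible. So $y$ is transcendental over $W_i$, and its characteristic
polynomial $\chi_i$ for $W/W_i(x_i)$ does not lie in $W_i[T]$. The primitive
multiple of $\chi_i$ over $W_i[x_i]$ therefore has degree at least $1$ in
$x_i$. Now $\chi$ is the product of the conjugates of $\chi_i$ under the
$\Delta/\delta$ embeddings of $W_i$ over $M(x_j:j\ne i)$. A product of
primitive polynomials is primitive, and degrees in $x_i$ add up. This proves
\eqref{eq:degree}.

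For almost all $m$, the $m$-th component of $\chi$ is the characteristic
polynomial of $y_m$ for $N_m/R_m$. Its $\Delta$ roots are conjugates of $y_m$.
Together with Proposition \ref{prop:additive} and \eqref{eq:degree} this gives
\[
\Delta\bigl(h(y)+\log2\bigr)\ \ge\ \hP(A(x))\ \ge\
(\tau-\log8)\,n\Delta/\delta ,
\]
which contradicts \eqref{eq:assume}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Consider quadruples $(k_0,Y,f,I)$, where $Y$ is a curve over a number field
$k_0$, the function $f\in k_0(Y)$ is non-constant, and
$I\subseteq(0,\infty)$ is a non-empty open interval with rational end points.
Up to isomorphism there are countably many. Arrange them in a sequence in
which each occurs infinitely often. Choose open normal subgroups
$H_1,H_2,\dots$ of $G$ with trivial intersection.

We construct open normal subgroups $G=G_0\supseteq G_1\supseteq\cdots$ and
increasing chains of number fields $F_i\subseteq L_i$, starting with
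$F_0=L_0=K$. Each $L_i/F_i$ will be Galois with group $G/G_i$, and restriction
to $L_{i-1}$ will be the natural projection.

Suppose that step $i-1$ is complete. Let $(k_0,Y,f,I)$ be the $i$-th
quadruple. If $k_0\not\subseteq L_{i-1}$, replace it by any quadruple with
$k_0=\QQ$. Choose $\theta\in I$ and an integer $s$ such that
$\tau=s\theta\ge1+\log8$. Let $\delta$ be the degree of $f^s$. Since $G$ is
infinite, it has an open normal subgroup $G_i\subseteq G_{i-1}\cap H_i$ of
index $n\ge(i+1)\delta$.

Apply Lemma \ref{lem:embed} to $L_{i-1}/F_{i-1}$ and $G/G_i\to G/G_{i-1}$. We
get an extension $M/k$ with group $G/G_i$ such that $h>i$ on
$k\setminus F_{i-1}$. Next apply Proposition \ref{prop:key} to $M/k$, $Y$,
$f^s$, $\tau$ and a small $\varepsilon$. Put $F_i=k'$ and $L_i=k'M$. Then
$\Gal(L_i/F_i)=G/G_i$ by linear disjointness. There is a point $P\in Y(L_i)$
with $h(f(P))\in I$, and
\begin{equation}\label{eq:northcott}
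h(y)\ge i\qquad\text{for all }y\in F_i\setminus F_{i-1}.
\end{equation}

Let $F=\bigcup_iF_i$ and $L=\bigcup_iL_i$. The group $G=\varprojlim G/G_i$ acts
faithfully on $L$ with open stabilizers and fixed field $F$. So $L/F$ is Galois
with group $G$. By \eqref{eq:northcott}, the elements of $F$ of height less
than $i$ lie in the number field $F_{i-1}$. This proves (1). Every pair $(Y,f)$
over $L$ is defined over some $L_j$, and for each $I$ its quadruple comes up
after step $j$. This proves (2). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Points for Canonical Heights}\label{sec:groups}

\subsection{Proof of Theorem \ref{thm:groups}}

Let $L/F$ be as in Theorem \ref{thm:main}. What matters in the next lemma is
that the error $2g$ does not depend on $\psi$.

\begin{lemma}\label{lem:varieties}
Let $V$ be a geometrically irreducible variety of dimension $g\ge1$ over $L$,
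let $\psi\colon V\to\PP^g$ be a dominant morphism over $L$, and let $t\ge0$.
The points $P\in V(L)$ with $t\le\hP(\psi(P))\le t+2g$ are Zariski dense.
\end{lemma}

\begin{proof}
Let $V_0\subseteq V$ be a non-empty open subset. We may assume that $\psi$ is
\'etale on $V_0$. Theorem \ref{thm:main}, applied to $\PP^1$, shows that $L$
has infinitely many elements of height at most $1/2$. Consider the lines
\[
z\longmapsto(1:z:b_2z+c_2:\dots:b_gz+c_g)
\]
with such coefficients $b_i,c_i$. They are Zariski dense in the variety of all
lines. By Bertini's theorem \cite[Theorem 3.3.1]{Lazarsfeld}, the preimage in
$V_0$ of one of them is a dense open subset of a curve $Y$ over $L$. The
function $z$ is non-constant on $Y$. So infinitely many $P\in Y(L)$ satisfy
$t<h(z(P))<t+1$, and all but finitely many of them lie in $V_0$. Finally,
\[
h(z(P))\le\hP(\psi(P))\le h(z(P))+g-1+\log2 . \qedhere
\]
\end{proof}

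\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $(V,\phi,\mathcal L)$ be a polarized dynamical system of dimension $g$
over $L$. Noether normalization gives a finite morphism $\pi\colon V\to\PP^g$
with $\pi^*\cO(1)\cong\mathcal L^{\otimes e}$ for some $e\ge1$. There is a
constant $C$ with $|\hP\circ\pi-e\hh_\phi|\le C$. Let $\rho\colon V\to V$ be
any finite morphism over $L$, and let $\theta\ge0$ and $j\ge1$. Apply Lemma
\ref{lem:varieties} to $\psi=\pi\circ\phi^j\circ\rho$ and $t=eq^j\theta$. As
$\hh_\phi\circ\phi=q\hh_\phi$, we obtain a Zariski dense set of $P\in V(L)$
with
\begin{equation}\label{eq:dense}
|\hh_\phi(\rho(P))-\theta|\le(C+2g)/(eq^j).
\end{equation}
Taking $\rho$ to be the identity and $j$ large proves (1).

For (2), let $\phi$ be duplication on $\cG$, extended to $\PP^1$ if $\cG=\Gm$.
We write the group law additively. By (1), the group $\cG(L)$ has points of
infinite order. Let $Q\in\cG(L)$ and let $N\ge1$ be an integer. Use
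\eqref{eq:dense} with $\rho(P)=NP-Q$ and $\theta=0$. It shows that $Q/N$ is a
limit of points of $\cG(L)$.

For (3), put $T=\tors{\cG(L)}$. Let $F_1\subseteq L$ be a finite extension of
$F$ over which $\cG$ is defined. Only finitely many algebraic numbers have
bounded height and bounded degree over $F$, since the coefficients of their
minimal polynomials have bounded height. In particular, only finitely many
torsion points of $\cG$ have degree at most $2$ over $F_1$.

The group $\Gal(L/F_1)$ acts on $T$ by commuting involutions. If $p$ is an odd
prime with $T[p]\ne0$, then they have a common eigenvector in $T[p]$, and this
point has degree at most $2$ over $F_1$. So $T[p]=0$ for all but finitely many
$p$. If some $T[p^\infty]$ were infinite, then its Tate module would be
non-zero. A common eigenvector in this module would give infinitely many
torsion points of degree at most $2$ over $F_1$. Hence $T$ is finite.

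Let $\Lambda\subseteq\cG(L)/T$ be a subgroup of finite rank. Enlarge $F_1$ so
that $\cG(F_1)$ contains representatives of a maximal independent subset of
$\Lambda$. If $P$ represents an element of $\Lambda$, then a positive multiple
of $P$ lies in $\cG(F_1)$. Hence $\sigma P-P\in T$ for all
$\sigma\in\Gal(L/F_1)$, and so $|T|\,P\in\cG(F_1)$. As $F_1$ has the Northcott
property, the norm is discrete on $\Lambda$. So $\Lambda$ is free by the
theorem of Lawrence \cite{Lawrence} and Zorzitto \cite{Zorzitto}. By
Pontryagin's criterion \cite[Theorem 2.1]{GHP}, a countable abelian group is
free if all its subgroups of finite rank are. This proves (3).
\end{proof}

\subsection{Finite Extensions}

In \cite[Question 4.5]{GHP} it is asked whether the Bogomolov property passes
from $F_0$ to a finite extension $F$, if $F$ is Galois over the ground field
and only finitely many torsion points are gained. We combine the twisting
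idea of Pottmeyer \cite[Example 5.7]{Pottmeyer} with the small points of
\cite{GHP}.

\begin{proposition}\label{prop:finite}
Let $E'/\QQ$ be an elliptic curve without complex multiplication, let $p\ge5$
be a prime of good supersingular reduction, and let $E$ be the quadratic twist
of $E'$ by $p$. There are Galois extensions $F_0\subset F$ of $\QQ$ with
$[F:F_0]=2$ and $\tors{E(F)}$ finite, such that $F_0$ has the Bogomolov
property for $E$ and $F$ does not.
\end{proposition}

\begin{proof}
Let $\mathcal F=((\QQ^{ab})^{sa})^{(2)}$ as in \cite{GHP}, where $sa$ means
adjoining the roots of all irreducible polynomials with symmetric or
alternating Galois group. This field is Galois over $\QQ$, and
$\tors{E'(\mathcal F)}$ is finite by \cite[Proposition 2.7]{GHP}. Let $F_0$ be
its maximal subfield unramified at $p$, and put
$F=F_0(\sqrt p)\subseteq\mathcal F$. Over $F$ we identify $E$ with $E'$. Fix
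an integral short Weierstrass equation $y^2=c(x)$ for $E'$ with good reduction
at $p$. Normalize $\hh$ so that $|\hh-h\circ x|\le C$ for some constant $C$.

Let $P\in E(F_0)$ have infinite order. The generator of $\Gal(F/F_0)$ sends
$P\in E'(F)$ to $-P$, and it lies in every inertia group above $p$. So $2P$
lies in the formal group at every place $w\mid p$, with parameter
$|z|_w\le p^{-1/2}$. In this range
$|[p](z)|_w\le\max\{|z|_w/p,|z|_w^p\}=|z|_w/p$. Therefore
$h(x(2p^jP))\ge2j\log p$ for all $j$. Fixing $j$ with $2j\log p\ge C+1$ gives
$\hh(P)\ge(2p^j)^{-2}$.

For even $\nu$, the $2\nu$-th power of Frobenius on the reduction of $E'$ is
$[p^\nu]$. For each such $\nu$, the proof of \cite[Proposition 4.3]{GHP}
provides $f_\nu\in\ZZ[T,X]$, monic of degree $n=p^{2\nu}+2p$ in $X$, with
\[
f_\nu\equiv X^n-X^2+T^2\pmod p
\]
and with the following property. For all but finitely many roots of unity
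$\zeta$, the polynomial $f_\nu(\zeta,X)$ is irreducible over $\QQ^{ab}$, and a
point $Q=(\alpha,\beta)$ of $E'$ with $f_\nu(\zeta,\alpha)=0$ lies in
$E'(\mathcal F)$ and has $\hh(Q)\le(4Cp+\log2)/(p^{2\nu}-4p)$.

Take such a $\zeta$ whose order is prime to $p$ and exceeds $2p^6$. At a place
above $p$, the reduction of $f_\nu(\zeta,X)$ has derivative $-2X$, so it is
separable. Moreover $c(\alpha)$ is a unit there. Otherwise the reduction of
$\alpha$, and with it that of $\zeta^2$, would lie in $\FF_{p^6}$. Hence
$\QQ(\zeta,\alpha,\beta)$ is unramified at $p$, and $Q\in E'(F_0)$. As
$\nu\to\infty$ we get infinitely many points of $E'(F)=E(F)$ whose heights tend
to $0$. Only finitely many of them are torsion.
\end{proof}

\subsection{Open problems}

The problem of Amoroso, David and Zannier remains open, even for
$(K^{(d)})^{ab}$. Its base field can be taken Galois over $K$. Our construction
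does not give such fields, and it does not survive passing to normal closures.
Indeed, in Proposition \ref{prop:key} the normal closure of $N_m$ contains
$\mu_{\ell_m}$. So we leave the following question open. If $F/\QQ$ is Galois
and has the Northcott property, does $F^{(2)}$ have the Bogomolov property?

\end{document}
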